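\documentclass[letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Cl}{\underline{C}}
\newcommand{\Cu}{\overline{C}}
\newcommand{\ugame}{\overline{\vartheta}(n;R)}
\newcommand{\lgame}{\underline{\vartheta}(n;R)}
\newcommand{\dgame}{\overline{\vartheta}_{\mathrm{det}}(n;R)}

\title{Labels in Place of Headers: A Short Proof of the Minimax Theorem
for Channel Coding with a Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}

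\begin{document}
\maketitle

\begin{abstract}
An encoder and a decoder communicate over one of finitely many discrete
memoryless channels, and a jammer chooses which one. Jose and Kulkarni
proved that the min-max and max-min values of the average probability of
error in this game have a common limit at all but finitely many rates, and
they gave a formula for the limit. We give a short, self-contained proof
that treats all rates together. It uses the inequalities of Markov and
Chebyshev, a count of types, and von Neumann's theorem for matrices. The
main step is a single random codebook in which each message is labelled
beforehand with the states in which it is meant to be decoded. This
replaces the maximal code construction, the header and the randomized
encoder of the original proof. The converse needs no linear programming
relaxation. The resulting code is deterministic, and the finite blocklength
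bounds have explicit constants.
\end{abstract}

\section{Introduction}

A problem of communication against a jammer can be posed in two orders. The
code may be fixed first and attacked by a jammer who knows it, or the
jammer's strategy may be fixed first and answered by the best code. The
communicating team can only gain from moving second. A minimax theorem says
that it gains nothing.

We consider the following game. A uniformly distributed message of rate $R$
is sent with $n$ uses of a discrete memoryless channel. The jammer draws the
state of the channel from a finite set $\Theta$, with a distribution $q$ of
its choice. The state stays the same for the whole block and is hidden from
the encoder and the decoder, each of which may randomize privately. The
payoff is the average probability of error. The min-max value $\ugame$ is
then the least error over a \emph{compound} channel, and the max-min value
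$\lgame$ is the least error over the worst \emph{mixed} channel.

The payoff is not convex in the code, so von Neumann's theorem does not
apply directly. Nevertheless, Jose and Kulkarni \cite[Theorem~V.6]{JK}
proved that both values converge to
\begin{equation}
U(R)=\max_{q}\ \min_{v\subseteq\Theta:\ C(v)>R}\ \bigl(1-q(v)\bigr)
\label{eq:U}
\end{equation}
at every continuity point of this step function. Here $C(v)$ is the
capacity of the compound channel with state set $v$, and $C(\Theta)>0$ is
assumed. Our purpose is to give a simpler proof of this theorem.

The proof in \cite{JK} distinguishes three ranges of rates. Its lower bound
comes from the dual of a linear programming relaxation of the coding
problem. Its upper bound begins with a Feinstein-type maximal code for
compound channels. That construction is applied once for each subset $v$
with $C(v)>R$, and once more to build a header. The encoder picks a subset
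at random and announces it in the header, and the decoder works in two
stages.

Our code is easiest to describe for two states, at a rate below the capacity
of each channel but above their compound capacity. There $U(R)=1/2$. Draw
half of the codewords from an optimal input distribution of the first
channel, and the other half from one of the second. Decode by a likelihood
ratio threshold. Whichever state occurs, nearly all of the half intended for
it is decoded correctly. The halves need no header to separate them, because
a random codeword is unlikely to cross the threshold at \emph{any} fixed
output string, however that string was produced. For general $\Theta$, only
the proportions change, and they are given by an optimal strategy in the
matrix game \eqref{eq:U}.

The converse applies the same threshold test. A codeword is useful only in
the states where its type has mutual information about $R$ or more, and
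these states form a set $v$ with $C(v)\ge R$. Both bounds thus rest on one
application of Chebyshev's inequality, and no coding theorem is quoted.

\subsection{Related Work}

Compound channels were studied by Blackwell, Breiman and Thomasian
\cite{BBT}, and mixed channels by Ahlswede \cite{A68}. The min-max problem
for deterministic codes goes back to Ahlswede \cite{A67} and to Ahlswede and
Wolfowitz \cite{AW}. As we recall it (we have not rechecked its text),
\cite{AW} determines the best rate at a given average error for a finite
family, apart from finitely many error levels, by dividing the messages
among subsets of states. We therefore claim no priority for that idea, nor
for the sufficiency of deterministic codes, although \cite{JK} leaves the
latter open. Our contribution is the short proof.

The game, the formula \eqref{eq:U}, and the use of von Neumann's theorem to
weight the subsets are from \cite{JK}. Random coding with a threshold
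decoder is due to Shannon \cite{Sh57}. Codebooks whose message classes have
different input distributions appear in Csisz\'ar \cite{Cs80} and, for
unequal message protection on a known channel, in Shkel, Tan and Draper
\cite{STD}. Our converse is a shortened form of the argument of Yagi and
Nomura \cite{YN} for mixed channels, whose lemmas are also used in
\cite{JK}. It combines a change of measure in the style of Verd\'u and Han
\cite{VH} with Hayashi's mixture over types \cite{Ha09}. Uniform variance
bounds like the one in the Appendix are standard
\cite[Remark~3.1.1]{Han}. Vora and Kulkarni \cite{VK} treat a different
game, in which the state may change with every letter.

\subsection{Organization}

Section~\ref{sec:form} sets up the game and the threshold test.
Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper
bounds. Section~\ref{sec:main} deduces the minimax theorem and the
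$\epsilon$-capacity, and Section~\ref{sec:conc} concludes. The Appendix
contains the Chebyshev estimate.

\subsection{Notation}

Logarithms are to base $2$. The set of distributions on a finite set
$\cA$ is $\cP(\cA)$, and $\Ibb\{\cdot\}$ is an indicator. For
$q\in\cP(\Theta)$ and $v\subseteq\Theta$, we write
$q(v)=\sum_{\theta\in v}q(\theta)$. For a channel $W$ and an input
distribution $P$, the output distribution is $PW$ and the mutual information
is $I(P,W)$. A superscript $n$ denotes an $n$-fold product. The type, or
empirical distribution, of $x\in\cA^n$ is $P_x$. The set $\cT_n$ of types
has at most $(n+1)^{|\cA|}$ elements, since each letter occurs between $0$
and $n$ times.

\section{Background and Problem Formulation}\label{sec:form}

\subsection{Matrix games}

We use von Neumann's theorem \cite{vN} in the following form. If $\Theta$
and $\cV$ are finite nonempty sets and $c:\Theta\times\cV\to\mathbb{R}$,
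then
\begin{multline}
\max_{q\in\cP(\Theta)}\min_{v\in\cV}\sum_{\theta}q(\theta)c(\theta,v)\\
=\min_{p\in\cP(\cV)}\max_{\theta\in\Theta}\sum_{v}p(v)c(\theta,v).
\label{eq:vN}
\end{multline}

\subsection{The game between the code and the jammer}

Let $\{W_\theta\}_{\theta\in\Theta}$ be a finite family of channels with
finite input alphabet $\cA$ and finite output alphabet $\cB$. For $R\ge0$,
the message $S$ is uniform on $\cS=\{1,\dots,M\}$, where
$M=\lceil 2^{nR}\rceil$. A code consists of an encoder $Q_{X|S}$ from $\cS$
to $\cA^n$ and a decoder $Q_{\Shat|Y}$ from $\cB^n$ to $\cS$, both
stochastic. In state $\theta$, the variables $(S,X,Y,\Shat)$ have the law
\[
\Pbb_\theta(s,x,y,\hat s)
=\tfrac1M\,Q_{X|S}(x|s)\,W_\theta^n(y|x)\,Q_{\Shat|Y}(\hat s|y).
\]
With $e_\theta=\Pbb_\theta[\Shat\neq S]$, the two values of the game are
\begin{align*}
\ugame&=\min_{\mathrm{codes}}\ \max_{q\in\cP(\Theta)}\
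\sum_\theta q(\theta)e_\theta,\\
\lgame&=\max_{q\in\cP(\Theta)}\ \min_{\mathrm{codes}}\
\sum_\theta q(\theta)e_\theta .
\end{align*}
Let $\dgame$ be the min-max value when the encoder and the decoder must be
deterministic. Then
\begin{equation}
\lgame\le\ugame\le\dgame. \label{eq:order}
\end{equation}

\subsection{The candidate limits}

For $v\subseteq\Theta$, define
\[
C(v)=\max_{P\in\cP(\cA)}\min_{\theta\in v}I(P,W_\theta),
\qquad C(\emptyset)=\infty .
\]
We use only this formula, and not its operational meaning. For real $R$,
define $U(R)$ by \eqref{eq:U}, and put
\begin{equation}
L(R)=\max_{q\in\cP(\Theta)}\ \min_{v\subseteq\Theta:\ C(v)\ge R}\
\bigl(1-q(v)\bigr). \label{eq:L}
\end{equation}
Write $\Cl=C(\Theta)$ and $\Cu=\min_\theta C(\{\theta\})$. For $R<\Cl$, the
choice $v=\Theta$ gives $L(R)=U(R)=0$. For $R>\Cu$, a point mass on a state
attaining $\Cu$ gives $L(R)=U(R)=1$. So these functions agree with those of
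\cite{JK}.

Given $R$, fix from now on a $\delta>0$ so small that $|C(v)-R|>2\delta$ for
each of the finitely many $v$ with $C(v)\ne R$. Then
\begin{align}
C(v)>R-2\delta\ &\iff\ C(v)\ge R, \label{eq:below}\\
C(v)>R+2\delta\ &\iff\ C(v)>R. \label{eq:above}
\end{align}
Hence, for this $\delta$ and every smaller one,
\begin{equation}
U(R-2\delta)=L(R),\qquad U(R+2\delta)=U(R). \label{eq:LU}
\end{equation}

\subsection{A threshold test}

For $P\in\cP(\cA)$, $\theta\in\Theta$ and real $r$, let
\[
\Gamma_{P,\theta}(r)=\bigl\{(x,y):
W_\theta^n(y|x)>2^{nr}(PW_\theta)^n(y)\bigr\},
\]
and put $\eta_n=4|\cB|/(n\delta^2)$.

\begin{lemma}\label{lem:test}
Let $X$ either have law $P^n$ or be a fixed string of type $P$. Let $Y$ be
the output of $W_\theta^n$ on input $X$.
\begin{enumerate}
\item[(a)] If $I(P,W_\theta)\le r-\delta$, then
$(X,Y)\in\Gamma_{P,\theta}(r)$ with probability at most $\eta_n$.
\item[(b)] If $I(P,W_\theta)\ge r+\delta$, then
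$(X,Y)\notin\Gamma_{P,\theta}(r)$ with probability at most $\eta_n$.
\end{enumerate}
\end{lemma}

The lemma is Chebyshev's inequality for the logarithm of the likelihood
ratio. Its proof is in the Appendix.

\section{Finite Blocklength Lower Bound on $\lgame$}\label{sec:lower}

We first show that a maximizer of \eqref{eq:L} is a good strategy for the
jammer against every code.

\begin{theorem}\label{thm:lower}
For all $n\ge1$ and $R\ge0$,
\[
\lgame\ \ge\ L(R)-\eta_n-(n+1)^{|\cA|}2^{-n\delta}.
\]
\end{theorem}

\begin{IEEEproof}
Let $q$ attain the maximum in \eqref{eq:L}. For $x\in\cA^n$, put
\[
v(x)=\{\theta: I(P_x,W_\theta)>R-2\delta\}.
\]
The input distribution $P_x$ shows that $C(v(x))>R-2\delta$. By
\eqref{eq:below}, $C(v(x))\ge R$, so
\begin{equation}
q(v(x))\le 1-L(R)\quad\text{for every }x. \label{eq:qv}
\end{equation}

Fix a code and a state $\theta$. Let $F$ be the set of pairs $(x,y)$ with
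$(x,y)\in\Gamma_{P_x,\theta}(R-\delta)$. Conditioning on $X$ and applying
Lemma~\ref{lem:test}(a) gives
\begin{equation}
\Pbb_\theta[(X,Y)\in F]\le\Pbb[\theta\in v(X)]+\eta_n, \label{eq:inF}
\end{equation}
where the law of $X$ does not depend on $\theta$. Outside $F$ we have
$W_\theta^n(y|x)\le2^{n(R-\delta)}G(y)$, where
$G=\sum_{P\in\cT_n}(PW_\theta)^n$ has total mass $|\cT_n|$. Therefore
\begin{align}
&\Pbb_\theta[\Shat=S,\ (X,Y)\notin F]\nonumber\\
&\quad\le\frac{2^{n(R-\delta)}}{M}\sum_{s,x,y}
Q_{X|S}(x|s)\,G(y)\,Q_{\Shat|Y}(s|y)\nonumber\\
&\quad=\frac{2^{n(R-\delta)}}{M}\,|\cT_n|
\ \le\ (n+1)^{|\cA|}2^{-n\delta}. \label{eq:outF}
\end{align}
The sum of the bounds \eqref{eq:inF} and \eqref{eq:outF} is at least
$1-e_\theta$. Averaging over $q$, we get
\[
1-\sum_\theta q(\theta)e_\theta
\le\Ebb\bigl[q(v(X))\bigr]+\eta_n+(n+1)^{|\cA|}2^{-n\delta},
\]
and \eqref{eq:qv} finishes the proof.
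\end{IEEEproof}

\section{Finite Blocklength Upper Bound on $\ugame$}\label{sec:upper}

We now construct one deterministic code that is good in every state.

\begin{theorem}\label{thm:upper}
For all $n\ge1$ and $R\ge0$,
\[
\dgame\le U(R)+|\Theta|\eta_n+|\Theta|^2 2^{-n\delta}+2^{|\Theta|-nR}.
\]
\end{theorem}

\begin{IEEEproof}
\emph{Labels.} Let $\cV=\{v\subseteq\Theta:C(v)>R\}$, which contains
$\emptyset$. By \eqref{eq:vN} with $c(\theta,v)=\Ibb\{\theta\notin v\}$,
there is a $p\in\cP(\cV)$ such that $\sum_{v\ni\theta}p(v)\ge1-U(R)$ for
every $\theta$. Give each message $s$ a label $v_s\in\cV$, using each $v$ at
least $\lfloor Mp(v)\rfloor$ times. Rounding loses less than one message per
subset, so
\begin{equation}
|\{s:\theta\notin v_s\}|\le M\,U(R)+2^{|\Theta|}
\quad\text{for every }\theta. \label{eq:labels}
\end{equation}

\emph{The code.} By \eqref{eq:above}, we can choose $P_s\in\cP(\cA)$ with
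$I(P_s,W_\theta)>R+2\delta$ for all $\theta\in v_s$. Draw the codewords
$X_s\sim P_s^n$ independently. Say that $s$ \emph{fits} $y$ if
$(X_s,y)\in\Gamma_{P_s,\theta'}(R+\delta)$ for some $\theta'\in\Theta$. The
decoder outputs the least message that fits the received string, or $1$ if
none does.

\emph{The error.} For fixed $y$, the nonnegative random variable
$W_{\theta'}^n(y|X_s)$ has mean $(P_sW_{\theta'})^n(y)$. By Markov's
inequality, it strictly exceeds $2^{n(R+\delta)}$ times its mean with
probability at most $2^{-n(R+\delta)}$. (If the mean is zero, it never
does.) A union bound over $\theta'$ gives
\begin{equation}
\Pbb[s\text{ fits }y]\le|\Theta|\,2^{-n(R+\delta)}
\quad\text{for all }s\text{ and }y. \label{eq:fit}
\end{equation}

Let $e_\theta(s)$ be the probability of error for message $s$ in state
$\theta$, as a function of the codebook. Suppose that $s$ is sent and that
$\theta\in v_s$. By Lemma~\ref{lem:test}(b), $s$ fails to fit the output $Y$
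with probability at most $\eta_n$. The other $M-1\le2^{nR}$ codewords are
independent of $Y$, so \eqref{eq:fit} applies to each of them. Hence
\[
\Ebb[e_\theta(s)]\le\eta_n+|\Theta|2^{-n\delta}
\quad\text{whenever }\theta\in v_s .
\]
Summing these bounds, we see that some codebook satisfies
\[
Z:=\frac1M\sum_{s}\sum_{\theta\in v_s}e_\theta(s)
\le|\Theta|\bigl(\eta_n+|\Theta|2^{-n\delta}\bigr).
\]
For this codebook and every state $\theta$,
\[
e_\theta=\frac1M\sum_s e_\theta(s)
\le\frac{|\{s:\theta\notin v_s\}|}{M}+Z .
\]
The theorem follows from \eqref{eq:labels} and $M\ge2^{nR}$.
\end{IEEEproof}

\begin{remark}
A random code with expected error near $U(R)$ in each state need not have a
realization that is this good in all states at once. This is the
nonconvexity of the problem, and the labels are what remove it. They fix the
nonvanishing part of the error bound before the codebook is drawn. The
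remainder is nonnegative and has vanishing mean, so it can simply be summed
over the states.
\end{remark}

\section{Asymptotic Equality of $\ugame$ and $\lgame$}\label{sec:main}

The two bounds give the theorem of Jose and Kulkarni
\cite[Theorem~V.6]{JK}, together with its version for deterministic codes.

\begin{theorem}\label{thm:main}
For every $R\ge0$,
\begin{equation}
\begin{split}
L(R)&\le\liminf_{n\to\infty}\lgame\\
&\le\limsup_{n\to\infty}\dgame\le U(R).
\end{split}\label{eq:sandwich}
\end{equation}
If $\Cl>0$ and $U$ is continuous at $R$, then
\begin{align*}
\lim_{n\to\infty}\lgame&=\lim_{n\to\infty}\ugame\\
&=\lim_{n\to\infty}\dgame=L(R)=U(R).
\end{align*}
The same equalities hold at every $R\ge0$ that is not one of the finitely
many numbers $C(v)$.
\end{theorem}

\begin{IEEEproof}
For $R>0$, let $n\to\infty$ in Theorems~\ref{thm:lower}
and~\ref{thm:upper} to get \eqref{eq:sandwich}. For $R=0$ there is only one
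message, so all three values are zero, as is $L(0)$.

By \eqref{eq:order} and \eqref{eq:sandwich}, it remains to check that
$L(R)=U(R)$ in the stated cases. At a continuity point $R>0$, this follows
from \eqref{eq:LU}. If $R=0<\Cl$, both sides vanish. If $R$ differs from
every $C(v)$, then \eqref{eq:U} and \eqref{eq:L} minimize over the same
sets.
\end{IEEEproof}

The assumption $\Cl>0$ was needed only at $R=0$. Wherever $L(R)=U(R)$, the
bounds also show that $\ugame-\lgame$ is at most
$4(|\Theta|+1)|\cB|/(n\delta^2)$ plus exponentially small terms. We next
recover the $\epsilon$-capacity formula of \cite[Corollary~V.7]{JK}.

\begin{corollary}
For $\epsilon\in[0,1)$,
\begin{multline*}
\sup\Bigl\{R\ge0:\limsup_{n\to\infty}\ugame\le\epsilon\Bigr\}\\
=\sup\{R\ge0:L(R)\le\epsilon\}.
\end{multline*}
The left side is unchanged if the limit is required to exist, or if $\ugame$
is replaced by $\dgame$.
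\end{corollary}

\begin{IEEEproof}
By \eqref{eq:order} and \eqref{eq:sandwich}, each rate in any version of the
left set belongs to the right set. The rate $0$ belongs to all the sets.
Suppose now that $R>0$ and $L(R)\le\epsilon$. Every $R'<R$ close enough to
$R$ differs from all the $C(v)$, and satisfies $U(R')=L(R)$ by
\eqref{eq:LU}. By Theorem~\ref{thm:main}, the values at rate $R'$ converge
to $L(R)\le\epsilon$. Let $R'\uparrow R$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

The two players can read asymptotically optimal strategies from one finite
matrix game between states and subsets of states. The jammer uses its
optimal distribution as it stands. The team uses its optimal distribution to
label the messages, and then applies ordinary random coding with a threshold
decoder. At the finitely many jumps of $U$, we obtain the bounds
\eqref{eq:sandwich} and, like \cite{JK}, do not determine the limits.

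\appendices
\section{Proof of Lemma~\ref{lem:test}}

Write $W=W_\theta$. In both cases the pairs $(X_i,Y_i)$, $1\le i\le n$, are
independent, and the average of their $n$ laws is $P(a)W(b|a)$. The random
variables
\[
Z_i=\log W(Y_i|X_i)-\log (PW)(Y_i)
\]
are therefore independent and almost surely finite, and
$\sum_i\Ebb[Z_i]=nI(P,W)$. Almost surely, $(X,Y)\in\Gamma_{P,\theta}(r)$ if
and only if $\sum_iZ_i>nr$.

Both logarithms in $Z_i$ are nonpositive, so the square of their difference
is at most the sum of their squares. Also $t\log^2t\le4/(e\ln2)^2<2$ for
$0\le t\le1$, with the value $0$ at $t=0$. Hence
\begin{align*}
\frac1n\sum_i\Ebb[Z_i^2]
&\le\sum_aP(a)\sum_bW(b|a)\log^2W(b|a)\\
&\quad+\sum_b(PW)(b)\log^2(PW)(b)\ \le\ 4|\cB| .
\end{align*}
Thus $\sum_iZ_i$ has variance at most $4n|\cB|$. Each of the events in (a)
and (b) requires this sum to deviate from its mean by at least $n\delta$. By
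Chebyshev's inequality, that has probability at most
$4|\cB|/(n\delta^2)=\eta_n$. \hfill\IEEEQED

\end{document}
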